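\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\def\real{{\mathbb R}}
\def\integer{{\mathbb Z}}

\title{The Maximum Principle for the Triangle Equation\\
via One White Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Dynnikov--Novikov maximum principle for
the black triangle equation. It uses the sign of one number and a count
of edges, and it works in every dimension $k\geqslant2$. We also
shorten the proofs of their theorems on the Taylor expansion and on
flat connections with prescribed holonomy.
\end{abstract}

\section*{Introduction}

Why should a function that sums to zero over every black triangle obey
a maximum principle? Dynnikov and Novikov~\cite{dn} discovered that it
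does, and this is the central result of their discrete complex analysis
on general surfaces. Their proof takes a black triangle together with
six nearby ones and examines the possible positions of seven
corresponding points in a plane. One position is drawn, the others are
left to the reader, and coinciding points need an extra argument (see
Remark~\ref{ties}). Novikov's later account~\cite{n} refers
to~\cite{dn} for the proof.

In Section~\ref{mp} we look instead at a single white triangle. There
are no positions to examine: at a maximum, the sum of the function over
this triangle can be neither positive nor negative. A count of edges
finishes the proof, coincidences included.

The closest earlier ideas are the following. The description of a white
triangle by formula~(\ref{white}) below belongs to the theory of
dissections into equilateral triangles, which goes back to
Tutte~\cite{t}. In that theory Dr\'apal, H\"am\"al\"ainen, and
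Kala~\cite[Lemmas~2.2, 2.3]{dhk} combine an extremal argument with
connectedness to prove a containment statement for the sphere. Chelkak,
Laslier, and Russkikh~\cite[Proposition~4.17]{clr} show that projections
of t-holomorphic functions to a line are harmonic for time-reversed
random walks on T-graphs, which gives a maximum principle for graphs
suitably embedded in the plane. Our formula~(\ref{mean}) is an
elementary identity of the same kind. What we add is that, for a generic
projection, three terms and a count suffice, with no embedding, random
walk, or assumption on the genus.

The other two substantial theorems of~\cite{dn}, on the Taylor
expansion and on prescribed holonomy, get short independent proofs in
Section~\ref{tay} and Appendix~1. Appendix~2 treats the question about
higher dimensions with which~\cite{dn} ends. The definitions are those
of~\cite{dn}, but none of the cited results is used in our proofs.

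\section{Colored surfaces and the black triangle equation}\label{col}

Let $M'$ be a finite connected triangulated surface, possibly with
boundary. Suppose that its vertices are colored $a,b,c$ so that every
triangle carries all three colors, and that its triangles are colored
black and white so that triangles with a common edge differ in color.
(A disconnected surface is treated one component at a time.)

In~\cite{dn} the surface is assumed orientable, with trivial holonomy of
the canonical connection. The latter means that any three numbers with
zero sum, placed at the vertices of one triangle, extend to a function
with zero sum over every triangle. This provides both colorings. Indeed,
if we start from $1,0,-1$, then every triangle receives these three
values, which serve as $a,b,c$; a triangle is black or white according
to whether the order $a,b,c$ agrees with the orientation.

Denote by $\cal K$ the set of black triangles, and by
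${\cal K}_\partial$ the set of those that meet $\partial M'$. Put
$$V=\{v\in\real^3:\ v_a+v_b+v_c=0\}.$$
A vector $v\in V$ is identified with the function equal to $v_x$ at
all vertices of color $x$. Such functions are the \emph{covariant
constants}.

\begin{defi}
A real function $\psi$ of a vertex solves the \emph{black triangle
equation} if $\sum_{P\in T}\psi_P=0$ for all $T\in\cal K$. In this case
$\widehat\psi(T)\in V$ denotes the triple of values of $\psi$ at the
vertices of $T$, indexed by color.
\end{defi}

\section{Maximum principle}\label{mp}

The following statement is Theorem~3 of~\cite{dn} together with its
corollary for closed surfaces.

\begin{theo}[Maximum principle]\label{max}
Let $\psi$ solve the black triangle equation on $M'$. If
$\partial M'\ne\varnothing$, then $\widehat\psi({\cal K})$ lies in the
convex hull of $\widehat\psi({\cal K}_\partial)$. If
$\partial M'=\varnothing$, then $\psi$ is a covariant constant.
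\end{theo}

\begin{proof}
We may assume ${\cal K}\ne\varnothing$. Take $\lambda\in\real^3$ with
distinct coordinates, and name the colors so that
$\lambda_a>\lambda_b>\lambda_c$. Let $S\subset\cal K$ be the set on
which $u(T)=\lambda\cdot\widehat\psi(T)$ is maximal. Suppose that no
triangle of $S$ meets $\partial M'$. We will show that then
$\partial M'=\varnothing$ and $S=\cal K$.

For $T\in S$, let $W$ be the white triangle across the edge of $T$ with
colors $a,c$. Every edge of $W$ contains a vertex of $T$, so it is not a
boundary edge. Hence $W$ has three black neighbors $T_a$, $T_b=T$, $T_c$,
where $T_x$ lies opposite the vertex of color $x$. Let $w\in\real^3$ be
the triple of values of $\psi$ on $W$, and let $s$ be their sum. The
triple $\widehat\psi(T_x)$ has zero sum and can differ from $w$ only in
the coordinate $x$. Thus, with $e_a,e_b,e_c$ the standard basis,
\begin{equation}\label{white}
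\widehat\psi(T_x)=w-se_x,
\end{equation}
and therefore
\begin{equation}\label{mean}
u(T_a)=u(T)-s(\lambda_a-\lambda_b),\qquad
u(T_c)=u(T)+s(\lambda_b-\lambda_c).
\end{equation}
Since $u(T)$ is maximal, $s=0$. So all three neighbors of $W$ are in $S$.

Let $S'$ be the set of these triangles $W$. As $W$ determines $T=T_b$,
we have $|S'|=|S|$. The $3|S'|$ edges of the triangles of $S'$ are all
among the $3|S|$ edges of the triangles of $S$, so the two sets of edges
coincide. Thus each edge of a triangle of $S\cup S'$ is shared with
another triangle of $S\cup S'$. By connectedness these triangles fill
$M'$, whence $\partial M'=\varnothing$ and $S=\cal K$.

Consequently, if $\partial M'\ne\varnothing$, then
$\lambda\cdot\widehat\psi$ has the same maximum on $\cal K$ as on
${\cal K}_\partial$. By continuity this holds for all
$\lambda\in\real^3$, so $\widehat\psi({\cal K})$ and
$\widehat\psi({\cal K}_\partial)$ have the same convex hull. If
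$\partial M'=\varnothing$, then $\lambda\cdot\widehat\psi$ is constant
for a dense set of $\lambda$, so $\widehat\psi$ is constant.
\end{proof}

\begin{rem}\label{ties}
The proof in~\cite{dn} asserts that, unless $\psi$ is a covariant
constant, an internal triangle is never sent to a corner of the convex
hull. This can fail when points coincide. Take $\psi=0$ on a large disk.
Attach a white triangle to a black one along a boundary edge, attach a
new black triangle to this white one, and give $\psi$ the values $1,-1$
at the two new vertices. Then $\widehat\psi$ takes two values, and all
internal black triangles go to the corner $0$. So a step such as our
count of edges is needed to complete that proof as well.
\end{rem}

\section{Polynomials and the Taylor expansion in the Euclidean
plane}\label{tay}

Let $t_1,t_2$ be the shifts of functions on the lattice $\integer^2$,
$(t_1\psi)_n=\psi_{n+(1,0)}$ and $(t_2\psi)_n=\psi_{n+(0,1)}$. Put
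$$Q=1+t_1+t_2,\qquad Q^+=1+t_1^{-1}+t_2^{-1}.$$
The ``holomorphic functions'' form the space $H=\ker Q^+$, and the
``polynomials of degree $\leqslant k$'' form
${\cal P}_k=H\cap\ker Q^{k+1}$. The \emph{big black triangle}
$T_n^{(k)}$ is the set of lattice points $m$ with
$$m_2\leqslant n_2,\qquad m_1\leqslant n_1,\qquad
m_1+m_2\geqslant n_1+n_2-2k-1.$$
Equality in these three conditions defines the sides $1,2,3$, each with
$2k+2$ points. We write $O_i$ for the corner opposite side $i$, with $i$
taken modulo~$3$. The ordinary black triangles are the $T_n^{(0)}$.

In~\cite{dn}, interpolation by polynomials rests on the flatness of an
affine connection, an induction on the degree, and a boundary problem on
three rays. All three can be replaced by the standard device of
eliminating one shift.

\begin{lemm}\label{int}
We have $\dim{\cal P}_k=2k+2$. A function on $T_n^{(k)}$ with zero sum
over each black triangle contained in $T_n^{(k)}$ extends to exactly one
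element of ${\cal P}_k$.
\end{lemm}

\begin{proof}
Regard $\psi$ as a sequence of rows $f_y=\psi_{(\cdot,y)}$, and put
$A=-(1+t_1^{-1})$, $B=t_1^{-1}+1+t_1$. The condition $\psi\in H$ reads
$f_{y-1}=Af_y$. On $H$ we thus have
$$t_2^{-1}Q=A(1+t_1)+1=-B.$$
So $\psi\in{\cal P}_k$ if and only if $f_{y-1}=Af_y$ and all rows lie in
$E=\ker B^{k+1}$.

The equation $B^{k+1}f=0$ is a recurrence of order $2k+2$ with extreme
coefficients $1$. Hence $f\in E$ is determined by $2k+2$ consecutive
values, which are arbitrary. The operator $A$ preserves $E$ and is
invertible on it, because $Af=0$ implies $Bf=-f$. Therefore any values
on side~$1$ extend to exactly one element of ${\cal P}_k$. Finally, the
rule $f_{y-1}=Af_y$ recovers a solution on $T_n^{(k)}$ from its values
on side~$1$.
\end{proof}

Number the points of side $i$ by $j=0,\dots,2k+1$, starting at
$O_{i+1}$. Put $(-1)^{j+k}$ at the $j$th point and $0$ on the rest of
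$T_n^{(k)}$. A black triangle in $T_n^{(k)}$ meets side $i$ in two
consecutive points or not at all, so Lemma~\ref{int} extends these values
to a polynomial $p_{k,i}\in{\cal P}_k$.

For $k\geqslant1$ and $m\in T^{(k-1)}_{n-(1,1)}$, the three points
involved in $(Q\psi)_m$ lie in $T_n^{(k)}$. If $m$ is the $j$th point of
side $i$ of the smaller triangle, then exactly one of them is on side
$i$ of $T_n^{(k)}$, namely its $(j+1)$st point. Otherwise none of them
is. Hence $Qp_{k,i}=p_{k-1,i}$ on the smaller triangle. Iterating, we
obtain the following on the triangle $T^{(0)}_{n-(k,k)}$:
\begin{itemize}
\item[(i)] $Q^k\psi$ depends only on the restriction of $\psi$ to
$T_n^{(k)}$;
\item[(ii)] $Q^kp_{k,i}$ equals $0,1,-1$ at the corners
$O_i,O_{i+1},O_{i+2}$.
\end{itemize}

A sequence $T(0),T(1),\dots$ of big triangles is \emph{admissible} if it
exhausts the lattice, $T(0)$ is an ordinary black triangle, and
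$T(k-1)=T_n^{(k-1)}$ is always followed by one of
$$T(k)=T^{(k)}_{n+(1,1)},\qquad T^{(k)}_{n+(1,0)},\qquad
T^{(k)}_{n+(0,1)}.$$
In these cases put $i=1,2,3$, respectively. Then $T(k)\supset T(k-1)$,
and the sides $i,i+1$ of $T(k)$ miss $T(k-1)$. For $k=0$ choose any $i$.
Let $\psi_k^1=p_{k,i}$ and $\psi_k^2=p_{k,i+1}$ be the polynomials of
$T(k)$. Writing now $T(k)=T_n^{(k)}$, put
$T^{\mathrm b}(k)=T^{(0)}_{n-(k,k)}$ and
$$D_k^1\psi=(Q^k\psi)_{O_{i+1}},\qquad D_k^2\psi=-(Q^k\psi)_{O_i},$$
where $O_i,O_{i+1}$ are corners of $T^{\mathrm b}(k)$. The next
statement is Theorem~4 of~\cite{dn}, with explicit coefficients.

\begin{theo}
Given an admissible sequence and $\psi\in H$, exactly one series
$\sum_{k\geqslant0}(\alpha_k^1\psi_k^1+\alpha_k^2\psi_k^2)$ converges
pointwise to $\psi$. Its coefficients are $\alpha_k^r=D_k^r\psi$, so they
are read off from $Q^k\psi$ on $T^{\mathrm b}(k)$.
\end{theo}

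\begin{proof}
For $l>k$ the polynomials $\psi_l^s$ vanish on $T(k)$. So a series
converges to $\psi$ if and only if, for every $k$, its terms with
$l\leqslant k$ add up to $\psi$ on $T(k)$. We have
\begin{equation}\label{dual}
D_k^r\psi_l^s=\delta_{kl}\delta_{rs}.
\end{equation}
This follows from (i) for $l>k$, from (ii) for $l=k$, and from
$Q^k{\cal P}_l=0$ for $l<k$. Thus the $2k+2$ polynomials $\psi_l^s$ with
$l\leqslant k$ are independent, and form a basis of ${\cal P}_k$. By
Lemma~\ref{int}, some combination of them equals $\psi$ on $T(k)$. By (i)
and~(\ref{dual}), the coefficients of any such combination are the
numbers $D_l^s\psi$, whatever $k$ is. This gives both existence and
uniqueness.
\end{proof}

\section*{Appendix~1}

A \emph{discrete connection} on a connected triangulated surface $M$
without boundary is a system of equations
$\sum_{P\in T}b_{T,P}\psi_P=0$, one for each triangle, with non-zero
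coefficients. A solution on one triangle continues uniquely across any
edge. The \emph{curvature is zero} if continuation around each vertex
returns the initial solution. Fix a triangle $T_0$ and two of its
vertices $P_0,P_0'$. Continuation along a closed chain $\gamma$ of
adjacent triangles based at $T_0$ multiplies the row
$(\psi_{P_0},\psi_{P_0'})$ on the right by the \emph{holonomy} matrix
$R_\gamma$.

The following is Theorem~1 of~\cite{dn}. As there, the idea is to make a
generic choice in a flat bundle. Working on the universal cover removes
the gauge transformations and the formulas for the coefficients.

\begin{theo}
Every homomorphism $\rho:\pi_1(M,T_0)\to GL(2,\real)$ is the holonomy of
a discrete connection of zero curvature on the given triangulation.
\end{theo}

\begin{proof}
Lift $T_0,P_0,P_0'$ to the universal cover, keeping the notation. Let
$\pi_1$ act so that the lift of $\gamma$ leads from $T_0$ to
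$\gamma T_0$. Assign non-zero columns $v_P\in\real^2$ to the vertices of
the cover so that $v_{\gamma P}=\rho(\gamma)v_P$ and adjacent vertices
get independent vectors. This is done one orbit at a time, starting with
the standard basis at $P_0,P_0'$. The action is free, and a vertex has
finitely many neighbors, none in its own orbit, so at each step we need
only avoid finitely many lines.

The three vectors of a triangle $T$ satisfy a relation
$\sum_{P\in T}b_{T,P}v_P=0$ with non-zero coefficients. The same relation
holds on all translates of $T$, so we get a connection on $M$. For rows
$\xi\in\real^2$, the functions $\psi_P=\xi v_P$ solve its equations on
the whole cover and give all solutions on any one triangle. Hence the
curvature is zero. The values of $\psi$ at $P_0,P_0'$ form the row $\xi$,
and those at $\gamma P_0,\gamma P_0'$ form $\xi\rho(\gamma)$. Thus
$R_\gamma=\rho(\gamma)$.
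\end{proof}

\section*{Appendix~2}

Dynnikov and Novikov ask whether the maximum principle holds in higher
dimensions. It does, under the same hypotheses as for surfaces.

Let $X$ be a finite connected triangulated $k$-manifold, $k\geqslant2$,
possibly with boundary. Suppose that the vertices of each $k$-simplex
carry the colors $0,\dots,k$, and that the $k$-simplices are black and
white, with different colors on the two sides of every internal facet.
As in Section~\ref{col}, such colorings exist if $X$ is orientable and
the canonical connection has trivial holonomy. Define $\cal K$,
${\cal K}_\partial$, covariant constants, and
$\widehat\psi(T)\in\real^{k+1}$ as before.

\begin{theo}
The conclusions of Theorem~\ref{max} hold for every function $\psi$ with
zero sum over each black $k$-simplex of $X$.
\end{theo}

\begin{proof}
Take $\lambda$ with distinct coordinates, name the colors so that
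$\lambda_0>\dots>\lambda_k$, and define $u$ and $S$ as before. Suppose
that no simplex of $S$ meets $\partial X$. For $T\in S$, let $W$ be its
neighbor opposite the vertex of color~$1$, and let $s$ be the sum of
$\psi$ over $W$. Since $k\geqslant2$, every facet of $W$ contains a vertex
of $T$. So $W$ has black neighbors $T_0$, $T_1=T$, $T_2,\dots,T_k$, and
formula~(\ref{white}) gives
$$u(T_j)=u(T)+s(\lambda_1-\lambda_j).$$
The cases $j=0$ and $j=2$ force $s=0$, so all $T_j$ lie in $S$. The rest
of the proof of Theorem~\ref{max} applies with $k+1$ facets in place of
three edges.
\end{proof}

\end{document}
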